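\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Covol}{Covol}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
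\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\partqed}{\hfill$\blacklozenge$}

\title{Half-trees and irreducible lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E08, 20F67, 22D25, 22E40}

\begin{document}

\begin{abstract}
Hughes proved that, for a uniform lattice acting on the product of a Euclidean space and a tree, four properties coincide: irreducibility, faithfulness on the tree, failure to virtually fibre, and $C^\ast$-simplicity. We give a short elementary proof. Apart from textbook facts it needs only Bieberbach's theorem. We also derive Hughes' structure theorem for graphs of lattices from a single covolume formula.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{lattice} in a locally compact group $G$, or \emph{$G$-lattice}, is a discrete subgroup of finite covolume, and it is \emph{uniform} when the quotient is compact. Call a uniform lattice in a product \emph{reducible} if one of its finite index subgroups is a direct product of two infinite groups, and \emph{irreducible} if none is. Let $\calt$ be a locally finite tree and let $T=\Aut(\calt)$. This paper concerns two questions about products $H\times T$.
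\begin{enumerate}[label=(Q\arabic*)]
\item Which graphs of groups describe the $(H\times T)$-lattices?
\item How can the irreducible ones be recognised?
\end{enumerate}

Burger and Mozes \cite{BM00} studied the case where $H$ is the automorphism group of a second tree, and Caprace and Monod \cite{CM09,CM19} developed a general theory of lattices acting on $\CAT(0)$ spaces. For $H=\Isom(\EE^n)$, irreducible lattices were discovered by Leary and Minasyan \cite{LM21}. Hughes \cite{Hug21,Hug22} then answered (Q1) in general, and (Q2) for uniform lattices with $H=\Isom(\EE^n)$. We reprove both answers.

\begin{assumption}
As in \cite{Hug21}, lattices and fundamental groups of graphs of groups act on trees without inversions. A tree is \emph{leafless} if all of its vertices have valence at least two.
\end{assumption}

The first answer is \cite[Theorem~A]{Hug21}. The terminology is recalled in Definition~\ref{def.gol}.

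\begin{thmx}[Hughes]\label{thm.A}
Let $H$ be a second countable unimodular locally compact group, let $\calt$ be a locally finite tree, and suppose $T=\Aut(\calt)$ is unimodular.
\begin{enumerate}
\item Let $(A,\cala,\psi)$ be a graph of $H$-lattices with Bass--Serre tree $\calt$ and fundamental group $\Gamma$, such that each $K_\sigma=\Ker(\psi|_{A_\sigma})$ acts faithfully on $\calt$. If $\sum_{\sigma\in VA}\Covol(A_\sigma)/|K_\sigma|$ is finite, then $\Gamma$ is an $(H\times T)$-lattice. If $A$ is finite and each $\psi(A_\sigma)$ is uniform, then $\Gamma$ is a uniform $(H\times T)$-lattice.
\item Every $(H\times T)$-lattice $\Lambda$ splits as a graph of $H$-lattices with Bass--Serre tree $\calt$. If $\Lambda$ is uniform, then so are the images of the local groups, and the graph is finite whenever $T$ acts cocompactly on $\calt$.
\end{enumerate}
\end{thmx}

Hughes states this for $H=\Isom(X)$, where $X$ is a proper $\CAT(0)$ space and $H$ contains a uniform lattice. Such an $H$ satisfies our hypotheses. When $H$ acts cocompactly on $X$, as is tacit in \cite{Hug21}, a uniform $\Gamma$ as in (1) acts properly and cocompactly on $X\times\calt$, so it is a $\CAT(0)$ group. Hughes assumes that $X$ is polyhedral in the non-uniform case, which we do not need.

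The second answer, \cite[Theorem~B]{Hug21}, is our main concern. A group $\Gamma$ is \emph{$C^\ast$-simple} if the $C^\ast$-algebra $C^\ast_r(\Gamma)$ generated by its left regular representation $\lambda$ has no non-zero proper closed two-sided ideal. It \emph{virtually fibres} if some finite index subgroup maps onto $\ZZ$ with finitely generated kernel.

\begin{thmx}[Hughes]\label{thm.B}
Let $\calt$ be a locally finite leafless tree such that $T=\Aut(\calt)$ is unimodular and acts cocompactly. Let $n\geq1$. For a uniform lattice $\Gamma<\Isom(\EE^n)\times T$ the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is irreducible;
\item the action of $\Gamma$ on $\calt$ is faithful;
\item $\Gamma$ does not virtually fibre;
\item $\Gamma$ is $C^\ast$-simple.
\end{enumerate}
\end{thmx}

Cocompactness of $T$ is tacit in \cite{Hug21} and explicit in \cite{Hug22}. The statement is false without it (Remark~\ref{rem.cocompact}). In Remark~\ref{rem.weak} we show that (1) may equally be read in Hughes' other sense, in terms of non-discrete projections.

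The only proof of Theorem~\ref{thm.B} known to us is spread over \cite{Hug21} and \cite{Hug22}. It relates (1) and (2) through results of Caprace--Monod on amenable radicals and commensurated abelian subgroups. For (4) it shows that $\Gamma$ is not residually finite, deduces that the projection to $\Isom(\EE^n)$ has infinite kernel, proves that this kernel is $C^\ast$-simple, and returns to $\Gamma$. The last two steps use theorems of Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO17}. For (3) it uses Caprace--Monod again, together with a result of Cashen and Levitt \cite{CL16} on the Bieri--Neumann--Strebel invariant.

None of these results is used here. In their place is one counting argument: \emph{no subgroup of a vertex stabiliser is conjugate in $\Gamma$ to a proper subgroup of itself}, because Euclidean space has polynomial growth (Lemma~\ref{lem.shrink}). For a faithful action this controls how $\Gamma$ moves half-trees, and that one piece of information leads to each of (1), (3) and (4).

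In Section~\ref{sec.gol} we prove Theorem~\ref{thm.A} and the counting lemma, and deal with non-faithful actions. In Section~\ref{sec.faithful} we treat faithful actions and complete the proof of Theorem~\ref{thm.B}.

\subsection*{Bibliographical note}
Theorem~\ref{thm.A} is proved by the standard double coset computation that underlies Serre's covolume formula \cite{Ser71}, and we claim no novelty for it.

Proposition~\ref{prop.cstar} is Powers' argument \cite{Pow75}, included so that the proof is complete. Its use for groups acting on trees is developed by de la Harpe and Pr\'eaux \cite{HP11}; see also \cite{BIO20}. The difficult hypothesis in such applications is that no non-trivial element fixes a half-tree pointwise. Ma, Wang and Yang \cite{MWY25} verify it for certain graphs of free abelian groups, including the Leary--Minasyan group. For uniform lattices in products of trees it comes from \cite[Proposition~6.4]{BBHP22}; see \cite{HLB26}.

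The moves made with half-trees in Proposition~\ref{prop.halftrees} are the skewering and flipping of Caprace and Sageev \cite{CS11}. Lemma~\ref{lem.shrink} extends to arbitrary subgroups an observation about covolumes that is used in \cite[Section~3]{Hug22} to exclude ascending HNN extensions. The vanishing of characters on vertex groups is also found there. Our proof of it uses the rational representation familiar from \cite{LM21,But22}. The splitting in Proposition~\ref{prop.reducible} follows \cite[Theorem~II.6.12]{BH99}, and the cocompactness of finitely generated normal subgroups in Proposition~\ref{prop.normal} is a classical fact of Bass--Serre theory.

\section{Preliminaries}

We fix notation for Euclidean isometries in Section~\ref{sec.euclid} and for half-trees in Section~\ref{sec.halftrees}. For Bass--Serre theory we refer to \cite{Ser80}.

\subsection{Euclidean isometries}\label{sec.euclid}
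Identify $\EE^n$ with $\RR^n$. If $g$ acts isometrically on $\EE^n$, write its action as $x\mapsto\rho(g)x+\tau(g)$ with $\rho(g)\in\OO(n)$, and put $|g|=\|\tau(g)\|$. Then $|gg'|\leq|g|+|g'|$ and $|g^{-1}|=|g|$. If $a$ acts as a translation, then so does $gag^{-1}$, and
\begin{equation}\label{eq.conj}
\tau(gag^{-1})=\rho(g)\tau(a).
\end{equation}

\begin{thm}[Bieberbach; see {\cite[Chapter~I]{Cha86}}]\label{thm.Bieberbach}
The translations in a uniform $\Isom(\EE^n)$-lattice form a finite index subgroup, and this subgroup is a lattice in $\RR^n$.\qed
\end{thm}

\subsection{Half-trees}\label{sec.halftrees}
Deleting an edge divides the vertices of $\calt$ into two \emph{half-trees} $h$ and $h^\ast$. An automorphism which is not an inversion either fixes a vertex or translates along a line, its \emph{axis} \cite[I.6.4]{Ser80}.

If $v$ is a vertex outside $h$ and $w$ is the vertex of $h$ nearest to $v$, then $h=\{x: w\in[v,x]\}$. Distinct vertices $w$ at the same distance from $v$ give disjoint sets of this form. Therefore
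\begin{equation}\label{eq.shadow}
\text{if $g$ fixes a vertex outside $h$, then $gh=h$ or $gh\cap h=\emptyset$.}
\end{equation}

\begin{lemma}\label{lem.deep}
Let $\Gamma$ act cocompactly on a locally finite leafless tree $\calt$.
\begin{enumerate}
\item For any half-trees $h$ and $k$ there is $g\in\Gamma$ with $gh\subsetneq k$ or $gh^\ast\subsetneq k$.
\item An element fixing a $\Gamma$-orbit of vertices pointwise acts trivially.
\item If $\calt$ is not a line, then each half-tree contains any given finite number of pairwise disjoint half-trees.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\calt$ is leafless, a half-tree $k$ contains arbitrarily large balls. By cocompactness it contains a translate of every edge and of every vertex. Of the two half-trees determined by an edge inside $k$, one is properly contained in $k$, which gives (1). Every edge separates two points of any given orbit, which gives (2). If $\calt$ is not a line, then $k$ contains a vertex of valence at least three, and hence two disjoint half-trees. Iterating gives (3).
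\end{proof}

\section{Graphs of lattices}\label{sec.gol}

We prove Theorem~\ref{thm.A} in Section~\ref{sec.structure}. In Section~\ref{sec.stab} we specialise to $H=\Isom(\EE^n)$, and in Section~\ref{sec.reducible} we split the lattices that do not act faithfully on $\calt$.

\subsection{The structure theorem}\label{sec.structure}

\begin{defn}[\cite{Hug21}]\label{def.gol}
A \emph{graph of $H$-lattices} $(A,\cala,\psi)$ is a graph of groups $(A,\cala)$ with a homomorphism $\psi\colon\pi_1(\cala)\to H$ satisfying two conditions.
\begin{enumerate}[(i)]
\item On each local group $A_\sigma$, the map $\psi$ has finite kernel and its image is an $H$-lattice. The covolume of that image is written $\Covol(A_\sigma)$.
\item The local groups are commensurable, as are their images, and $\psi$ sends the stable letters into the commensurator of these images.
\end{enumerate}
\end{defn}

In an action on a locally finite tree, all vertex and edge stabilisers are commensurable and conjugation permutes them. So when the Bass--Serre tree is locally finite, (ii) is automatic and (i) need only be checked at vertices.

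\begin{proof}[Proof of Theorem~\ref{thm.A}]
Let $\Gamma$ be any subgroup of $G=H\times T$ and let $\psi\colon\Gamma\to H$ be the projection. For a vertex $w$ put $U_w=H\times T_w$, so that $\Gamma_w=\Gamma\cap U_w$, and put $K_w=\Ker(\psi|_{\Gamma_w})$. Since $U_w$ is open, $\Gamma$ is discrete if and only if $\Gamma_w$ is. Since $T_w$ is compact, this happens if and only if $K_w$ is finite and $\psi(\Gamma_w)$ is discrete.

Suppose $\Gamma$ is discrete. Fix a vertex $v$ and give $T_v$ measure one. By unimodularity $T_w$ has measure one for all $w\in Tv$. The space $\Gamma\backslash G$ is the disjoint union of the open sets $\Gamma\backslash\Gamma gU_v$, one for each $\Gamma$-orbit in $Tv$. If $w=gv$, then right multiplication by $g$ identifies $\Gamma_w\backslash U_w$ with this set, preserving measure. A fundamental domain for $\Gamma_w$ in $U_w$ is the product of one for $\psi(\Gamma_w)$ in $H$ and one for $K_w$ in $T_w$. Hence
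\begin{equation}\label{eq.covol}
\Vol(\Gamma\backslash G)=\sum_{w\in\Gamma\backslash Tv}\frac{\Vol(\psi(\Gamma_w)\backslash H)}{|K_w|}.
\end{equation}
The same decomposition shows that $\Gamma\backslash G$ is compact if and only if the sum has finitely many terms and each $\psi(\Gamma_w)\backslash H$ is compact.

For (1), the kernel of $\Gamma\to H\times T$ lies in each $K_\sigma$ and acts trivially on $\calt$, so it is trivial. The image is discrete by the first paragraph, and the sum in \eqref{eq.covol} is part of the sum over $VA$. Both assertions follow. \partqed

For (2), apply the above to $\Lambda$, with $v$ ranging over all vertices. Each $K_v$ is finite and each $\psi(\Lambda_v)$ is a lattice, which is uniform if $\Lambda$ is. So the quotient graph of groups is a graph of $H$-lattices. If $\Lambda$ is uniform, then each $T$-orbit of vertices consists of finitely many $\Lambda$-orbits, which gives the last claim.
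\end{proof}

\subsection{Vertex stabilisers in the Euclidean case}\label{sec.stab}
From now on $\calt$, $T$ and $\Gamma$ are as in Theorem~\ref{thm.B}, and $v$ is an arbitrary vertex. By Theorem~\ref{thm.A}, the group $\Gamma$ acts cocompactly on $\calt$, and $\Gamma_v$ acts properly and cocompactly on $\EE^n$. In particular $\Gamma$ is finitely generated and its edge stabilisers are infinite. Note that finite index subgroups of $\Gamma$ are again uniform lattices.

\begin{lemma}\label{lem.L}
Some finite index subgroup $L\leq\Gamma_v$ acts on $\EE^n$ by translations and is mapped by $\tau$ isomorphically onto a lattice in $\RR^n$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm.Bieberbach}, the elements of $\Gamma_v$ that act as translations form a finite index subgroup which is finite-by-$\ZZ^n$. This subgroup is finitely generated and has finite conjugacy classes, so its centre has finite index. Take $L$ to be a torsion-free finite index subgroup of that centre.
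\end{proof}

We fix such an $L$. It is commensurated by $\Gamma$, because $\Gamma_v$ is.

\begin{lemma}\label{lem.shrink}
If $P\leq\Gamma_v$ and $g\in\Gamma$ satisfy $gPg^{-1}\leq P$, then $gPg^{-1}=P$.
\end{lemma}
\begin{proof}
Let $\beta(r)$ be the number of $p\in P$ with $|p|\leq r$. By Lemma~\ref{lem.L}, $\beta(r)$ is finite and is $O(r^n)$. Suppose $q\in P\smallsetminus gPg^{-1}$, and put $c=|q|+2|g|$. As $p$ runs over the elements counted by $\beta(r)$, the elements $gpg^{-1}$ and $qgpg^{-1}$ are all distinct and are counted by $\beta(r+c)$. Thus $\beta(r+c)\geq2\beta(r)$. So $\beta(mc)\geq2^m$ for all $m\geq0$, a contradiction.
\end{proof}

\subsection{Reducible lattices}\label{sec.reducible}

\begin{prop}\label{prop.reducible}
If $\Gamma$ does not act faithfully on $\calt$, then it has a finite index subgroup $\langle a\rangle\times K$, where $1\neq a\in L$ and $K$ is infinite and finitely generated.
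\end{prop}
\begin{proof}
Let $N\neq1$ be the kernel of the action on $\calt$. It lies in $\Gamma_v$ and acts faithfully on $\EE^n$. If $N$ were finite, its fixed set in $\EE^n$ would be a non-empty proper $\Gamma$-invariant affine subspace, contradicting cocompactness. So $N$ is infinite, and there is a non-trivial $a\in N\cap L$.

The conjugates of $a$ lie in $N\leq\Gamma_v$ and are translations of the same length as $a$, so there are finitely many. Hence the centraliser $C$ of $a$ has finite index in $\Gamma$. By \eqref{eq.conj}, $\rho(C)$ fixes $\tau(a)$. It follows that $g\mapsto\langle\tau(g),\tau(a)\rangle$ is a homomorphism $C\to\RR$, and it is non-zero on $a$. Its image is finitely generated, hence free abelian, so there is a homomorphism $\chi\colon C\to\ZZ$ with $\chi(a)\neq0$.

Put $K=\Ker\chi$. Then $\chi^{-1}(\chi(a)\ZZ)=\langle a\rangle\times K$ has finite index in $\Gamma$. The group $K$ is a quotient of this subgroup, so it is finitely generated. It is infinite because $\langle a\rangle\times K$ acts cocompactly on the infinite tree $\calt$ while $a$ acts trivially.
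\end{proof}

\section{Faithful actions}\label{sec.faithful}

In Section~\ref{sec.moving} we describe how a faithful lattice moves half-trees. We deduce $C^\ast$-simplicity in Section~\ref{sec.cstar} and a restriction on normal subgroups in Section~\ref{sec.normal}. Section~\ref{sec.proof} assembles the proof of Theorem~\ref{thm.B}.

\subsection{Moving half-trees}\label{sec.moving}
If $\Gamma$ acts faithfully, then $\calt$ is not a line, since $\Gamma_v$ is infinite. So all of Lemma~\ref{lem.deep} is available.

\begin{prop}\label{prop.halftrees}
Suppose $\Gamma$ acts faithfully on $\calt$.
\begin{enumerate}
\item No non-trivial element of $\Gamma$ fixes a half-tree pointwise.
\item Given a finite set $F\subseteq\Gamma\smallsetminus\{1\}$, every half-tree contains a half-tree $h$ with $fh\cap h=\emptyset$ for all $f\in F$.
\item For any half-trees $h$ and $k$ there is $g\in\Gamma$ with $gh\subseteq k$.
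\end{enumerate}
\end{prop}
\begin{proof}
We begin with (1). Let $h$ be a half-tree. There is $t\in\Gamma$ with $h\subsetneq th$. Indeed, if there were not, then Lemma~\ref{lem.deep}(1) would give $g_1h^\ast\subsetneq h$ and $g_2h\subsetneq h^\ast$ for some $g_1,g_2\in\Gamma$, and $t=(g_1g_2)^{-1}$ would work after all.

Let $P$ be the pointwise stabiliser of $h$. The pointwise stabiliser of $th$ is $tPt^{-1}$. It is contained in $P$, so it equals $P$ by Lemma~\ref{lem.shrink}. Hence $P$ fixes every $t^ih$ pointwise. These half-trees exhaust $\calt$, since each contains all the neighbours of the vertices of its predecessor. Thus $P=1$. \partqed

For (2), the desired property passes to smaller half-trees, so we may treat one element $f\neq1$ at a time. Choose three disjoint half-trees inside the given one. If $f$ has an axis, then one of the three, say $h$, misses it. Then $h$ and $fh$ project to two different vertices of the axis, so they are disjoint. If $f$ fixes a vertex $u$, then one of the three, say $k$, misses $u$. By (1), $f$ moves some $w\in k$. The half-tree $h=\{x:w\in[u,x]\}$ lies in $k$ and is disjoint from $fh$ by \eqref{eq.shadow}. \partqed

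For (3), by Lemma~\ref{lem.deep}(1) it suffices to find $q\in\Gamma$ with $qh\subseteq h^\ast$. The setwise stabiliser $\Gamma_h$ is an edge stabiliser, so it contains some $f\neq1$. By (2) there is a half-tree $k'\subseteq h^\ast$ with $fk'\cap k'=\emptyset$. By Lemma~\ref{lem.deep}(1) there is $g\in\Gamma$ with $gh\subseteq k'$ or $gh^\ast\subseteq k'$. In the first case take $q=g$.

In the second case $f$ does not preserve $gh^\ast$, so $\Gamma_{gh}=g\Gamma_hg^{-1}$ differs from $\Gamma_h$. By Lemma~\ref{lem.shrink} there is $q\in\Gamma_{gh}\smallsetminus\Gamma_h$. This $q$ fixes both endpoints of the edge defining $gh$, one of which lies in $gh^\ast\subseteq h^\ast$. Hence $qh\subseteq h^\ast$ by \eqref{eq.shadow}.
\end{proof}

\subsection{\texorpdfstring{$C^\ast$}{C*}-simplicity}\label{sec.cstar}

\begin{prop}\label{prop.cstar}
If $\Gamma$ acts faithfully on $\calt$, then $\Gamma$ is $C^\ast$-simple.
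\end{prop}
\begin{proof}
Let $I$ be a non-zero ideal of $C^\ast_r(\Gamma)$. The trace $y\mapsto\langle y\delta_1,\delta_1\rangle$ is faithful, so $I$ contains an element $y$ of trace one. Choose a finite set $F\subseteq\Gamma\smallsetminus\{1\}$ and $x=\sum_{f\in F}c_f\lambda(f)$ with $\|y-1-x\|<\frac12$. Take $h$ as in Proposition~\ref{prop.halftrees}(2), and let $p$ be the orthogonal projection of $\ell^2(\Gamma)$ onto $\ell^2(\{\gamma:\gamma v\in h^\ast\})$. Then $(1-p)x(1-p)=0$, that is,
\[x=px+(1-p)xp.\]

Let $m\geq1$. By Lemma~\ref{lem.deep}(3) and Proposition~\ref{prop.halftrees}(3) there are $g_1,\dots,g_m\in\Gamma$ such that the $g_ih^\ast$ are pairwise disjoint. Write $p_i,x_i,y_i$ for the conjugates of $p,x,y$ by $\lambda(g_i)$. The projections $p_i$ have orthogonal ranges, so $\sum_ip_ix_i$ has norm at most $\sqrt m\,\|x\|$. Taking adjoints gives the same bound for $\sum_i(1-p_i)x_ip_i$. Therefore
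\[\Big\|\frac1m\sum_{i=1}^my_i-1\Big\|\leq\frac12+\frac{2\|x\|}{\sqrt m}.\]
For large $m$ the right-hand side is less than one, so $I$ contains an invertible element.
\end{proof}

\subsection{Finitely generated normal subgroups}\label{sec.normal}

\begin{lemma}\label{lem.vector}
If $\Gamma$ acts faithfully on $\calt$, then $\rho(\Gamma)$ fixes no non-zero vector, and every homomorphism $\varphi\colon\Gamma\to\ZZ$ vanishes on $L$.
\end{lemma}
\begin{proof}
Since $L$ is commensurated, \eqref{eq.conj} shows that each $\rho(g)$ has a rational matrix with respect to a basis of $\tau(L)$. So if $\rho(\Gamma)$ fixes a non-zero vector, then it fixes a non-zero rational one, and hence fixes $\tau(a)$ for some $1\neq a\in L$. After replacing $a$ by a power, we have $sas^{-1}\in L$ for all $s$ in a finite generating set of $\Gamma$. As $\tau$ is injective on $L$, \eqref{eq.conj} gives $sas^{-1}=a$. Thus $a$ is central, so it fixes the orbit $\Gamma v$ pointwise. By Lemma~\ref{lem.deep}(2) it acts trivially on $\calt$, a contradiction.

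Now choose $u\in\RR^n$ with $\varphi(a)=\langle\tau(a),u\rangle$ for all $a\in L$. For $g\in\Gamma$ and $a\in L\cap g^{-1}Lg$, the identity $\varphi(gag^{-1})=\varphi(a)$ reads $\langle\rho(g)\tau(a),u\rangle=\langle\tau(a),u\rangle$. These vectors $\tau(a)$ span $\RR^n$ and $\rho(g)$ is orthogonal, so $\rho(g)u=u$. Hence $u=0$.
\end{proof}

\begin{prop}\label{prop.normal}
If $\Gamma$ acts faithfully on $\calt$, then every non-trivial finitely generated normal subgroup $K$ has finite index in $\Gamma$.
\end{prop}
\begin{proof}
Take the finite subtree spanned by $v$ and its images under a finite generating set of $K$. The union $S$ of its $K$-translates is a $K$-invariant subtree. We claim that $S=\calt$. If not, $S$ lies in a half-tree $k$. Pick $1\neq f\in K$. By Proposition~\ref{prop.halftrees} there are a half-tree $h$ with $fh\cap h=\emptyset$ and $g\in\Gamma$ with $gk\subseteq h$. Then $g^{-1}fg\in K$ moves $k$, and hence $S$, off itself. This contradiction proves the claim.

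So $K$ has finitely many orbits of vertices. It follows that $K\Gamma_v$, and hence $KL$, has finite index in $\Gamma$. Lemma~\ref{lem.vector}, applied to the lattice $KL$, shows that the quotient $KL/K$ of $L\cong\ZZ^n$ has no non-zero homomorphism to $\ZZ$. Therefore $KL/K$ is finite.
\end{proof}

\subsection{The characterisation}\label{sec.proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
Suppose (2) holds. Then (4) is Proposition~\ref{prop.cstar}. Let $\Gamma_0\leq\Gamma$ have finite index. It is finitely generated, and it is not cyclic because $L\cap\Gamma_0$ is an infinite subgroup of infinite index. If $\Gamma_0$ were a direct product of two infinite groups, or mapped onto $\ZZ$ with finitely generated kernel, then it would have a non-trivial finitely generated normal subgroup of infinite index. Proposition~\ref{prop.normal}, applied to $\Gamma_0$, rules this out. So (1) and (3) hold. \partqed

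Suppose (2) fails. The subgroup $\langle a\rangle\times K$ of Proposition~\ref{prop.reducible} shows that (1) and (3) fail. It also shows that $a$ has finitely many conjugates. The sum $z$ of their images under $\lambda$ is central in $C^\ast_r(\Gamma)$ and is not a scalar. For $c$ in the spectrum of $z$, the element $z-c$ is non-zero, central and not invertible, so it generates a non-zero proper closed ideal. Thus (4) fails.
\end{proof}

\begin{remark}\label{rem.weak}
Hughes also uses \emph{weak irreducibility} \cite[Section~2.3]{Hug21}, which he identifies with (1) by a theorem of Caprace--Monod. Take a decomposition $\EE^n=\prod_j\EE^{k_j}$ with as many factors as possible, subject to each factor being preserved by a finite index subgroup $\Lambda\leq\Gamma$. The requirement is that every $k_j\geq2$, and that $\Lambda$ has non-discrete image in each non-trivial proper subproduct of $\prod_j\Isom(\EE^{k_j})\times T$. We check directly that this is equivalent to (2).

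If (2) fails, then a finite index subgroup of $\Lambda$ fixes the vector $\tau(a)$ of Proposition~\ref{prop.reducible}, and so fixes each of its components. By maximality some $k_j=1$.

If (2) holds, then by Lemma~\ref{lem.vector} no finite index subgroup fixes a non-zero vector. This excludes $k_j=1$. By Theorem~\ref{thm.Bieberbach} it also excludes a discrete image in a product of Euclidean factors. Finally, a proper subproduct involving $T$ has Euclidean dimension $d<n$. The projection to it embeds $L\cap\Lambda\cong\ZZ^n$ in $\RR^d\times T_v$, and this group has no discrete subgroup isomorphic to $\ZZ^n$.
\end{remark}

\begin{remark}\label{rem.cocompact}
Cocompactness of $T$ cannot be omitted from Theorem~\ref{thm.B}. The rooted binary tree is locally finite and leafless. Its automorphism group $T$ is compact, hence unimodular, and contains the $2$-adic integers, hence a copy of $\ZZ^n$. The diagonal copy of $\ZZ^n$ in $\RR^n\times T$ is a uniform $(\Isom(\EE^n)\times T)$-lattice which satisfies (2) but neither (3) nor (4).
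\end{remark}

\section{A question}

Hughes \cite{Hug21} asks whether his irreducible lattices acting on the product of $\EE^n$ and a right-angled building are $C^\ast$-simple. The proof of Lemma~\ref{lem.shrink} uses only the action on $\EE^n$, which suggests looking for a cubical version of Proposition~\ref{prop.halftrees}.

\begin{question}
For which locally finite $\CAT(0)$ cube complexes $Y$ is every uniform $(\Isom(\EE^n)\times\Aut(Y))$-lattice that acts faithfully on $Y$ a $C^\ast$-simple group?
\end{question}

\begin{thebibliography}{BKKO17}

\bibitem[BBHP22]{BBHP22} U.~Bader, R.~Boutonnet, C.~Houdayer and J.~Peterson, \emph{Charmenability of arithmetic groups of product type}, Invent. Math. \textbf{229} (2022), 929--985.

\bibitem[BH99]{BH99} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BIO20]{BIO20} R.~S.~Bryder, N.~A.~Ivanov and T.~Omland, \emph{$C^\ast$-simplicity of HNN extensions and groups acting on trees}, Ann. Inst. Fourier \textbf{70} (2020); arXiv:1711.10442.

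\bibitem[BKKO17]{BKKO17} E.~Breuillard, M.~Kalantar, M.~Kennedy and N.~Ozawa, \emph{$C^\ast$-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES \textbf{126} (2017), 35--71.

\bibitem[BM00]{BM00} M.~Burger and S.~Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES \textbf{92} (2000), 151--194.

\bibitem[But22]{But22} J.~O.~Button, \emph{Generalised Baumslag--Solitar groups and hierarchically hyperbolic groups}, arXiv:2208.12688.

\bibitem[Cha86]{Cha86} L.~S.~Charlap, \emph{Bieberbach groups and flat manifolds}, Springer, 1986.

\bibitem[CL16]{CL16} C.~H.~Cashen and G.~Levitt, \emph{Mapping tori of free group automorphisms, and the Bieri--Neumann--Strebel invariant of graphs of groups}, J. Group Theory \textbf{19} (2016), 191--216.

\bibitem[CM09]{CM09} P.-E.~Caprace and N.~Monod, \emph{Isometry groups of non-positively curved spaces: discrete subgroups}, J. Topol. \textbf{2} (2009), 701--746.

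\bibitem[CM19]{CM19} P.-E.~Caprace and N.~Monod, \emph{Erratum and addenda to ``Isometry groups of non-positively curved spaces: discrete subgroups''}, 2019.

\bibitem[CS11]{CS11} P.-E.~Caprace and M.~Sageev, \emph{Rank rigidity for $\CAT(0)$ cube complexes}, Geom. Funct. Anal. \textbf{21} (2011), 851--891.

\bibitem[HLB26]{HLB26} C.~Houdayer and C.~Le~Bars, \emph{The noncommutative topological factor theorem for rank-one product lattices}, arXiv:2608.07421.

\bibitem[HP11]{HP11} P.~de~la~Harpe and J.-P.~Pr\'eaux, \emph{$C^\ast$-simple groups: amalgamated free products, HNN extensions, and fundamental groups of $3$-manifolds}, J. Topol. Anal. \textbf{3} (2011), 451--489.

\bibitem[Hug21]{Hug21} S.~Hughes, \emph{Graphs and complexes of lattices}, arXiv:2104.13728.

\bibitem[Hug22]{Hug22} S.~Hughes, \emph{Irreducible lattices fibring over the circle}, arXiv:2201.06525.

\bibitem[LM21]{LM21} I.~J.~Leary and A.~Minasyan, \emph{Commensurating HNN extensions: nonpositive curvature and biautomaticity}, Geom. Topol. \textbf{25} (2021), 1819--1860.

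\bibitem[MWY25]{MWY25} X.~Ma, D.~Wang and W.~Yang, \emph{Boundary actions of Bass--Serre trees and the applications to $C^\ast$-algebras}, arXiv:2502.02039.

\bibitem[Pow75]{Pow75} R.~T.~Powers, \emph{Simplicity of the $C^\ast$-algebra associated with the free group on two generators}, Duke Math. J. \textbf{42} (1975), 151--156.

\bibitem[Ser71]{Ser71} J.-P.~Serre, \emph{Cohomologie des groupes discrets}, in Prospects in mathematics, Ann. of Math. Studies \textbf{70}, Princeton University Press, 1971, 77--169.

\bibitem[Ser80]{Ser80} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
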